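\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage[all]{xy}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\A}{\mathbf{A}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\D}{\mathbf{D}}
\newcommand{\G}{\mathbf{G}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Set}{\mathbf{Set}}
\newcommand{\Eff}{\mathbf{Eff}}
\newcommand{\FPE}{\mathbf{FPE}}
\newcommand{\PE}{\mathbf{PE}}
\newcommand{\Conv}{\mathbf{Conv}}
\newcommand{\Kl}{\mathcal{K}\ell}
\newcommand{\Dst}{\mathcal{D}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\tot}{\mathrm{t}}
\newcommand{\pp}{\mathord{\vartriangleright}}
\newcommand{\tup}[1]{\langle #1\rangle}
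\DeclareMathOperator{\Dp}{Dp}

\title{Total and Partial Computation\\ with Infinitely Many Outcomes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cho proved that effectuses, which model total computation, are equivalent to finitely partially additive categories with effects, which model partial computation. We extend this equivalence from finite sums to sums of any arity. On the total side two further axioms are needed: a wide pullback, and a limit of copowers of the final object. The countable case gives an intrinsic total form for \emph{$\sigma$-effectuses}, answering a question of Cho, Westerbaan and van de Wetering. We prove that neither kind of axiom can be avoided. In particular, $\sigma$-effectuses cannot be defined by pullbacks and jointly monic families. On the partial side no structure needs to be specified, since the bare category of partial arrows determines the effectus. Countable additivity is also characterised by final coalgebras, for effectuses with quotients.
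\end{abstract}

\section{Introduction}

\emph{Effectuses} were introduced by Jacobs~\cite{Jacobs15} as a common setting for classical, probabilistic and quantum logic. They are defined by a final object, finite coproducts, two kinds of pullback squares and one jointly monic pair (Definition~\ref{def:effectus}). Arrows $X\to Y$ in an effectus $\B$ are total computations. Partial computations are arrows $X\to Y+1$, and they form the Kleisli category $\B_{+1}$ of the lift monad. The main theorem of Cho~\cite{Cho15} identifies these Kleisli categories: $\B\mapsto\B_{+1}$ is a 2-equivalence between effectuses and \emph{finitely partially additive categories (FinPACs) with effects}. Tull~\cite{Tull16} extended the correspondence to operational categories, which satisfy weaker axioms.

Both results concern finite sums, that is, tests with finitely many outcomes. A loop, however, may exit after any number of rounds, and a quantum measurement may have infinitely many outcomes. The original partially additive categories (PACs) of Arbib and Manes~\cite{AM80,MA86} accordingly have countable sums. PACs with effects have been studied under the name \emph{$\sigma$-effectuses}~\cite{Cho19,CWW20}, but only from the partial side. Cho, Westerbaan and van de Wetering~\cite[Remark~16]{CWW20} leave open whether their categories of total arrows have an intrinsic characterisation, like that of effectuses by pullbacks and jointly monic arrows.

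We answer this question for sums of fewer than $\lambda$ terms, where $\lambda$ is any infinite regular cardinal. The main results are these.
\begin{itemize}
\item We define a \emph{$\lambda$-effectus} by adding to the effectus axioms a wide pullback (E$_\lambda$) and a limit (L$_\lambda$). For countable sums the latter is a single diagram without variables: $\N\cdot1+1$ is the limit of
\[
1\longleftarrow 1+1\longleftarrow 2\cdot 1+1\longleftarrow 3\cdot1+1\longleftarrow\cdots .
\]
The lift monad then gives a 2-equivalence (Theorem~\ref{thm:main})
\[
\xymatrix@C+2pc{
(\text{$\lambda$-effectuses}) \ar@/^1.5ex/[r]^-{(-)_{+1}} \ar@{}[r]|-{\simeq} &
(\text{$\lambda$-PACs with effects}). \ar@/^1.5ex/[l]^-{(-)_\tot}}
\]
The case $\lambda=\aleph_0$ recovers Cho's theorem, and for $\lambda=\aleph_1$ the right-hand side consists of the $\sigma$-effectuses. Weakening (L$_\lambda$) to joint monicity gives a second, wider equivalence, in which the limit axiom of Arbib and Manes is dropped. Table~\ref{tab} lists examples.
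\item The right-hand side can be taken to consist of bare categories. Its unit object and truth predicates, which are data in~\cite{Cho15,CWW20}, are determined by the category. Hence effectuses with equivalent Kleisli categories are equivalent. This strengthens the finite theorem too.
\item The form of the axioms is optimal (Theorem~\ref{thm:nogo}). For uncountable $\lambda$, no collection of finite limits, wide pullbacks and jointly monic families defines the $\lambda$-effectuses. Nor does any collection of finite limits, jointly monic families, and arbitrary limits whose apex is a copower of $1$. So the characterisation asked for in~\cite{CWW20} exists, but cannot have the same form as in the finite case.
\end{itemize}

\begin{table}[t]
\centering
\caption{Some effectuses, and the axioms they satisfy for uncountable $\lambda$.}\label{tab}
\smallskip
\begin{tabular}{cccc}
effectus & partial computation & weak $\lambda$-effectus & $\lambda$-effectus\\ \hline\hline
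$\Set$ & partial function & yes & yes\\ \hline
$\Kl(\Dst_\infty)$ & discrete substochastic kernel & yes & yes\\ \hline
$(\mathbf{Wstar}_{\mathrm{PU}})^\op$ & normal positive subunital map & yes & yes\\ \hline
$\Kl(\Dst)$ & finitely supported such kernel & yes & no\\ \hline
$(\mathbf{Cstar}_{\mathrm{PU}})^\op$ & positive subunital map & no & no
\end{tabular}
\end{table}

There are two supplementary results. An effectus with quotients and countable coproducts is an $\aleph_1$-effectus exactly when $\N\cdot Y+1$ is the final coalgebra of $Y+(-)$ for all $Y$, and the assumption of quotients cannot be removed. Also, convex sets over an arbitrary effect monoid form an effectus, without the division assumed in~\cite{Cho15}.

After recalling the finite theory in \S\ref{sec:prelim}, we treat the partial side in \S\ref{sec:pac} and the total side in \S\ref{sec:total}. The equivalence is obtained in \S\ref{sec:equiv} and its optimality in \S\ref{sec:nogo}. Section~\ref{sec:iter} is about iteration. Convex sets are found in Appendix~\ref{app:conv}.

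\section{Preliminaries}\label{sec:prelim}

Throughout, $\lambda$ is an infinite regular cardinal, and \emph{$\lambda$-small} means of cardinality less than $\lambda$. We write $\kappa_j$ for coprojections, $J\cdot X$ for the $J$-fold copower, and $\nabla\colon J\cdot X\to X$ for the codiagonal. Composition is often written by juxtaposition.

\subsection{Partial sums and FinPACs with effects}

A \emph{partial commutative monoid (PCM)} is a set with an element $0$ and a partial operation $\ovee$ that is associative, commutative and has unit $0$. In these laws one side is defined if and only if the other is. A finite family is \emph{orthogonal} if its sum is defined, written $x\perp y$ for pairs. An arbitrary family is \emph{finitely orthogonal} if all its finite subfamilies are orthogonal. An \emph{effect algebra} is a PCM with an element $1$ such that each $x$ has a unique $x^\bot$ with $x\ovee x^\bot=1$, and $x\perp1$ only for $x=0$. It is partially ordered by $x\le x\ovee y$.

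In a category with zero arrows, a coproduct $\coprod_{j\in J}X_j$ has \emph{partial projections} $\pp_j$, given by $\pp_j\kappa_j=\id$ and $\pp_j\kappa_i=0$ for $i\neq j$. Likewise $\pp_K\colon\coprod_{J}X_j\to\coprod_{K}X_j$ for $K\subseteq J$. The \emph{components} of $f\colon Z\to\coprod_jX_j$ are the arrows $\pp_jf$. A family $(f_j\colon Z\to X_j)_j$ is \emph{compatible} if it is the family of components of some $f$. We call $f$ a \emph{tuple} of the family, and write $f=\tup{f_j}_j$ when it is unique.

\begin{definition}[\cite{Cho15}]
A \emph{FinPAC} is a category with finite coproducts whose homsets are PCMs, with composition additive in each argument, such that compatible pairs $f,g\colon Z\to Y$ are orthogonal, and $f\perp g$ implies $\kappa_1f\perp\kappa_2g$. A \emph{FinPAC with effects} is a FinPAC $\C$ with an object $I$ such that each PCM $\C(X,I)$ is an effect algebra, with top $1_X$, and such that for all $f,g\colon X\to Y$:
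\[
1_Yf=0\ \Longrightarrow\ f=0,\qquad\qquad 1_Yf\perp1_Yg\ \Longrightarrow\ f\perp g.
\]
\end{definition}

Arrows into $I$ are \emph{predicates}, and $\Dp(f)=1_Yf$ is the \emph{domain predicate} of $f\colon X\to Y$. The arrow $f$ is \emph{total} if $\Dp(f)=1_X$. Total arrows form a subcategory $\C_\tot$.

\begin{lemma}[{\cite[\S\S3--4]{Cho15}}]\label{lem:fin}
A FinPAC with effects has the following properties.
\begin{enumerate}
\item A finite family $(f_j\colon Z\to Y)_j$ is orthogonal if and only if $(\Dp(f_j))_j$ is.
\item $\Dp(gf)\le\Dp(f)$, with equality if $g$ is total. Split monos are total, and $1_I=\id_I$.
\item A finite family $(f_j\colon Z\to X_j)_j$ is compatible if and only if $(\Dp(f_j))_j$ is orthogonal. Its tuple is then unique, and $\Dp\tup{f_j}_j=\sum_j\Dp(f_j)$. If all $X_j$ are equal, $\sum_jf_j=\nabla\tup{f_j}_j$.
\end{enumerate}
\end{lemma}

\subsection{Effectuses}

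\begin{definition}[\cite{Jacobs15}]\label{def:effectus}
A category with finite coproducts and a final object $1$ is an \emph{effectus} if all squares
\[
\xymatrix@R-.7pc{
A+X\ar[r]^{\id+f}\ar[d]_{g+\id}\ar@{}[dr]|{\text{(E)}} & A+Y\ar[d]^{g+\id}\\
B+X\ar[r]_{\id+f} & B+Y}
\qquad\qquad
\xymatrix@R-.7pc{
A\ar@{=}[r]\ar[d]_{\kappa_1}\ar@{}[dr]|{\text{(K$^=$)}} & A\ar[d]^{\kappa_1}\\
A+X\ar[r]_{\id+f} & A+Y}
\]
are pullbacks, and $[\kappa_1,\kappa_2,\kappa_2],[\kappa_2,\kappa_1,\kappa_2]\colon1+1+1\to1+1$ are jointly monic.
\end{definition}

The 2-category $\Eff$ consists of effectuses, functors preserving $1$ and finite coproducts, and natural transformations. The 2-category $\FPE$ consists of FinPACs with effects; functors $G$ that preserve finite coproducts, with $1_{GI}$ invertible and $1_{GI}\circ G1_X=1_{GX}$; and natural transformations $\alpha\colon G\Rightarrow H$ with $1_{HI}\circ\alpha_I=1_{GI}$. (In~\cite{Cho15} the 2-cells are also required to commute with coprojections, which follows from naturality.)

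\begin{theorem}[{\cite[\S\S4--5]{Cho15}}]\label{thm:cho}
If $\B$ is an effectus, then $(\B_{+1},1)$ is a FinPAC with effects. If $(\C,I)$ is a FinPAC with effects, then $\C_\tot$ is an effectus with final object $I$. These constructions form a 2-equivalence $\Eff\simeq\FPE$. The 2-natural isomorphisms $\B\cong(\B_{+1})_\tot$ and $(\C_\tot)_{+1}\cong\C$ are the identity on objects, and are given by $f\mapsto\kappa_1f$ and $f\mapsto\pp_1f$. On functors, $(-)_\tot$ is restriction.
\end{theorem}

We therefore regard $\B$ as the subcategory of total arrows of $\C=\B_{+1}$, with $I=1$. Composites are taken in $\C$ unless we say otherwise.

\begin{lemma}\label{lem:copr}
A cocone of arrows in $\B$ is a coproduct in $\B$ if and only if it is one in $\C$, and every coproduct in $\C$ arises in this way.
\end{lemma}
\begin{proof}
The inclusion $\B\to\B_{+1}$ is a left adjoint, so it preserves coproducts. The coprojections of a coproduct in $\C$ are split monic, hence total. Thus $1_{\coprod_jX_j}=[1_{X_j}]_j$, and a cotuple of total arrows is total.
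\end{proof}

\section{Partially additive categories of arity $\lambda$}\label{sec:pac}

\begin{definition}[cf.~\cite{AM80,MA86}]
A \emph{weak $\lambda$-PAM} (partially additive monoid) is a nonempty set with a partial sum $\sum$ of $\lambda$-small families, subject to two axioms.
\begin{itemize}
\item (Unary sum) A one-element family is summable, with that element as its sum.
\item (Partition-associativity) If $J$ is the disjoint union of a $\lambda$-small family $(J_k)_{k\in K}$ of possibly empty $\lambda$-small sets, then $\sum_{j\in J}x_j=\sum_{k\in K}\sum_{j\in J_k}x_j$, one side being defined if and only if the other is.
\end{itemize}
Its finite sums make it a PCM. It is a \emph{$\lambda$-PAM} if it also satisfies:
\begin{itemize}
\item (Limit axiom) Finitely orthogonal $\lambda$-small families are summable.
\end{itemize}
\end{definition}

Weak $\aleph_1$-PAMs are the $\Sigma$-monoids of Haghverdi~\cite{Hag00}. Using empty blocks, we see that zero terms affect neither the existence nor the value of a sum.

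\begin{definition}
A \emph{weak $\lambda$-PAC with effects} is a FinPAC with effects that has $\lambda$-small coproducts, and whose hom-PCMs are extended to weak $\lambda$-PAMs so that the following hold for $\lambda$-small families $(f_j\colon Z\to Y)_j$.
\begin{itemize}
\item (Distributivity) If $\sum_jf_j$ is defined, then so is $\sum_jhf_jg$, and it equals $h(\sum_jf_j)g$.
\item (Compatible sum axiom) If $(f_j)_j$ is compatible, it is summable.
\item (Domain axiom) If $(\Dp(f_j))_j$ is summable, so is $(f_j)_j$.
\end{itemize}
It is a \emph{$\lambda$-PAC with effects} if the homsets are $\lambda$-PAMs.
\end{definition}

Given the limit axiom, the domain axiom follows from Lemma~\ref{lem:fin}.1. So $\aleph_1$-PACs with effects are exactly the $\sigma$-effectuses of~\cite{CWW20}, and $\aleph_0$-PACs with effects are the FinPACs with effects.

Consider the following conditions on a FinPAC with effects that has $\lambda$-small coproducts. All families in them are $\lambda$-small.
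\begin{itemize}
\item[(T1)] The partial projections $\pp_j\colon\coprod_iX_i\to X_j$ are jointly monic.
\item[(T2)] A family $(f_j\colon Z\to X_j)_j$ is compatible whenever $(\Dp(f_j))_j$ is.
\item[(T3)] A finitely orthogonal family of predicates is compatible.
\end{itemize}
The converse of (T2) always holds: if $f$ is a tuple of $(f_j)_j$, then $(\coprod_j1_{X_j})f$ is a tuple of $(\Dp(f_j))_j$. The next result adapts the characterisations of PACs in \cite[\S5]{AM80} and \cite[\S3.8.1]{Cho19}.

\begin{proposition}\label{prop:T}
A FinPAC with effects that has $\lambda$-small coproducts extends to a weak $\lambda$-PAC with effects if and only if (T1) and (T2) hold. The extension is unique: a family is summable if and only if it is compatible, and $\sum_jf_j=\nabla\tup{f_j}_j$. It is a $\lambda$-PAC with effects if and only if (T3) holds as well.
\end{proposition}
\begin{proof}
Suppose an extension is given, and let $X=\coprod_jX_j$. The family $(\kappa_j\pp_j)_j$ has the tuple $\coprod_j\kappa_j\colon X\to J\cdot X$, so it has a sum $e$. Distributivity gives $e\kappa_i=\kappa_i$, so $e=\id$. Thus $f=\sum_j\kappa_j\pp_jf$ for every $f\colon Z\to X$, which proves (T1).

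Next let $(f_j\colon Z\to X_j)_j$ be such that $(\Dp(f_j))_j$ is summable. As $\Dp(\kappa_jf_j)=\Dp(f_j)$, the sum $\sum_j\kappa_jf_j$ exists, and it is a tuple of $(f_j)_j$. Together with the compatible sum axiom this proves (T2). By distributivity the argument applies to any summable family $(f_j\colon Z\to Y)_j$. Such a family is therefore compatible, and $\nabla\tup{f_j}_j=\sum_j\nabla\kappa_jf_j=\sum_jf_j$. This proves uniqueness.

Conversely, assume (T1) and (T2), and define sums as in the statement. They extend the finite sums by Lemma~\ref{lem:fin}. The unary and compatible sum axioms are clear, and the domain axiom is an instance of (T2). Distributivity holds because $(J\cdot h)\tup{f_j}_j\,g$ is a tuple of $(hf_jg)_j$ and $\nabla(J\cdot h)=h\nabla$.

For partition-associativity, identify $J\cdot Y$ with $\coprod_kJ_k\cdot Y$. If $(f_j)_j$ has tuple $b$, then $b_k=\pp_kb$ is the tuple of the $k$th block. The block sums $s_k=\nabla b_k$ have the tuple $(\coprod_k\nabla)b$, so their sum is $\nabla b$. In the other direction, suppose that each block has a tuple $b_k$ and that the sums $s_k=\nabla b_k$ are compatible. Since $\nabla$ is total, $\Dp(b_k)=\Dp(s_k)$, and these predicates are compatible. By (T2) the family $(b_k)_k$ has a tuple, which is also a tuple of $(f_j)_j$.

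Finally, (T3) is the limit axiom for the homsets $\C(Z,I)$. It implies the limit axiom for all homsets, by Lemma~\ref{lem:fin}.1 and the domain axiom.
\end{proof}

\section{Partial computation in $\lambda$-effectuses}\label{sec:total}

We turn to axioms that mention only total arrows. Let $\B$ be an effectus with $\lambda$-small coproducts, and $(X_j)_{j\in J}$ a $\lambda$-small family of objects. Put $X^{[j]}=X_j+(J\setminus\{j\})\cdot1$. Collapsing summands to $1$ gives arrows in $\B$
\begin{equation}\label{eq:wide}
\textstyle\coprod_{i\in J}X_i\longrightarrow X^{[j]}\longrightarrow J\cdot1\qquad(j\in J),
\end{equation}
whose composite does not depend on $j$. For $F\subseteq J$, let
\begin{equation}\label{eq:cone}
\textstyle\pi_F\colon\coprod_{j\in J}X_j+1\longrightarrow\coprod_{j\in F}X_j+1
\end{equation}
be the arrow in $\B$ that keeps the summands in $F$ and sends all others to the last summand. As $F$ ranges over the finite subsets of $J$, the $\pi_F$ form a cone over the diagram of the similar arrows for $F'\subseteq F$.

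\begin{definition}\label{def:lameff}
Consider the following axioms, for all $\lambda$-small $J$ and $(X_j)_{j\in J}$.
\begin{itemize}
\item[(E$_\lambda$)] The arrows \eqref{eq:wide} make $\coprod_iX_i$ the wide pullback of the family $(X^{[j]}\to J\cdot1)_{j}$.
\item[(M$_\lambda$)] The arrows $\pi_{\{j\}}\colon J\cdot1+1\to1+1$ are jointly monic.
\item[(L$_\lambda$)] The arrows $\pi_F\colon J\cdot1+1\to F\cdot1+1$, for finite $F\subseteq J$, form a limit cone.
\end{itemize}
An effectus with $\lambda$-small coproducts is a \emph{weak $\lambda$-effectus} if it satisfies (E$_\lambda$) and (M$_\lambda$). It is a \emph{$\lambda$-effectus} if it satisfies (E$_\lambda$) and (L$_\lambda$).
\end{definition}

For a two-element $J$, axiom (E$_\lambda$) is an instance of (E), and (M$_\lambda$) is the joint monicity in Definition~\ref{def:effectus}. Axiom (L$_\lambda$) is trivial for finite $J$. For $J=\N$ it reduces to the chain in the introduction, since initial segments are cofinal among finite subsets.

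Postcomposition with $\pi_F$ in $\B$ is postcomposition with $\pp_F$ in $\C=\B_{+1}$. In particular, (M$_\lambda$) is (T1) for copowers of $I$.

\begin{lemma}\label{lem:lim}
The cone \eqref{eq:cone} is a limit in $\B$ if and only if every family $(f_j\colon Z\to X_j)_j$ in $\C$ with $(\Dp(f_j))_j$ finitely orthogonal has exactly one tuple. Hence (L$_\lambda$) is equivalent to (M$_\lambda$) together with (T3).
\end{lemma}
\begin{proof}
A cone in $\B$ with apex $Z$ consists of arrows $b_F\colon Z\to\coprod_FX_j$ in $\C$ with $\pp_{F'}b_F=b_{F'}$. By Lemma~\ref{lem:fin}.3, such cones correspond bijectively to the families in the statement, and mediating arrows correspond to tuples. For the last claim take $X_j=I$, and note that a compatible family of predicates is finitely orthogonal.
\end{proof}

\begin{lemma}\label{lem:wide}
The effectus $\B$ satisfies (E$_\lambda$) and (M$_\lambda$) if and only if $\C$ satisfies (T1) and (T2).
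\end{lemma}
\begin{proof}
Write $t=\coprod_j1_{X_j}\colon\coprod_jX_j\to J\cdot I$, a total arrow. We first describe the cones for (E$_\lambda$), using Lemma~\ref{lem:fin}.3 for the binary coproducts $X_j+(J\setminus\{j\})\cdot I$. Given a total $p\colon Z\to J\cdot I$, the total arrows $Z\to X^{[j]}$ lying over $p$ are exactly the pairs $\tup{f_j,\pp_{J\setminus\{j\}}p}$ with $\Dp(f_j)=\pp_jp$. So a cone amounts to a total $p$ and a family $(f_j)_j$ with $\Dp(f_j)=\pp_jp$. A mediating arrow is an $f$ with $tf=p$ and $\pp_jf=f_j$ for all $j$. Such an $f$ is automatically total, since $\Dp(f)=\Dp(tf)$.

Assume (T1) and (T2). Then (M$_\lambda$) holds. Given a cone as above, $(f_j)_j$ has a unique tuple $f$. The arrows $tf$ and $p$ have the same components, so they are equal. This proves (E$_\lambda$).

Now assume (E$_\lambda$) and (M$_\lambda$). Let $(f_j)_{j\in J}$ be a family such that $(\Dp(f_j))_j$ has a tuple $p$, which is unique by (M$_\lambda$). We show that $(f_j)_j$ has exactly one tuple; this gives both (T1) and (T2). Enlarge $J$ to $J'=J+\{*\}$, and put
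\[
X_*=I,\qquad f_*=\Dp(p)^\bot,\qquad p'=\tup{p,f_*}\colon Z\to J'\cdot I .
\]
Then $p'$ is total, and $(p',(f_j)_{j\in J'})$ is a cone. Let $h$ be its mediating arrow. Then $\pp_Jh$ is a tuple of $(f_j)_{j\in J}$. If $f$ is any tuple of this family, then $tf=p$ by (M$_\lambda$), so $\Dp(f)=\Dp(p)$. Hence $\tup{f,f_*}$ exists and mediates for the same cone. It equals $h$, so $f=\pp_Jh$.
\end{proof}

\begin{theorem}\label{thm:obj}
Let $\B$ be an effectus with $\lambda$-small coproducts. It is a weak $\lambda$-effectus if and only if $\B_{+1}$ is a weak $\lambda$-PAC with effects. Moreover, the following are equivalent.
\begin{enumerate}
\item $\B$ is a $\lambda$-effectus.
\item $\B_{+1}$ is a $\lambda$-PAC with effects.
\item The cone \eqref{eq:cone} is a limit for every $\lambda$-small family.
\item The cone \eqref{eq:cone} is a limit for every constant $\lambda$-small family.
\end{enumerate}
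\end{theorem}
\begin{proof}
The first claim and $1\Leftrightarrow2$ follow from Proposition~\ref{prop:T} and Lemmas~\ref{lem:lim} and~\ref{lem:wide}. Conditions (T1)--(T3) give 3 by Lemma~\ref{lem:lim}, and $3\Rightarrow4$ is trivial.

Assume 4. The constant family $I$ gives (T3). For a general family let $X=\coprod_jX_j$. The arrow $s=\coprod_j\kappa_j\colon X\to J\cdot X$ has the retraction $r=\coprod_j\pp_j$. If $f$ has components $f_j$, then $sf$ has components $\kappa_jf_j$. These determine $sf$ by Lemma~\ref{lem:lim}, and hence $f$, so (T1) holds. If $(\Dp(f_j))_j$ is compatible, it is finitely orthogonal. So $(\kappa_jf_j)_j$ has a tuple $b$, and $rb$ is a tuple of $(f_j)_j$. This is (T2), and 2 follows.
\end{proof}

\begin{example}
We justify Table~\ref{tab}, with $\lambda$ uncountable.

In $\Set$, partial functions with pairwise disjoint domains have a unique tuple, their union. Let $\Dst_\infty$ be the monad of discrete probability distributions with arbitrary support. Kernels $f_j$ whose masses at each point have all finite sums at most $1$ have the unique tuple $z\mapsto\sum_j\kappa_jf_j(z)$. For $W^*$-algebras, let $f_j\colon A_j\to B$ be normal positive maps with all finite sums of the $f_j(1)$ at most $1$. Their unique normal extension to the $\ell^\infty$-direct sum is $(a_j)_j\mapsto\sum_jf_j(a_j)$, with ultraweak convergence. These three categories are thus $\lambda$-effectuses.

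For the finite distribution monad $\Dst$, tuples are unique. They exist exactly when at each point finitely many masses are nonzero and their sum is at most $1$. So (T1) and (T2) hold, while the scalars $2^{-n-1}$ violate (T3). For $C^*$-algebras (M$_\lambda$) fails, because $\ell^\infty$ has a state that vanishes on all finitely supported sequences.
\end{example}

\section{Categorical equivalence of $\lambda$-effectuses and $\lambda$-PACs with effects}\label{sec:equiv}

Totality was defined through the object $I$ and the predicates $1_X$. We now show that it can be recognised without them.

\begin{definition}
In a category with finite coproducts and zero arrows, $f\colon X\to Y$ is \emph{exhaustive} if, for every object $W$, every $h\colon X\to Y+W$ with $\pp_1h=f$ satisfies $\pp_2h=0$.
\end{definition}

\begin{proposition}\label{prop:exh}
In a FinPAC with effects, the total arrows are exactly the exhaustive ones. Consequently a category has at most one structure of a weak $\lambda$-PAC with effects, up to a unique isomorphism of the object $I$ commuting with the arrows $1_X$.
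\end{proposition}
\begin{proof}
Let $f$ be total and $\pp_1h=f$. Then $1_X\perp\Dp(\pp_2h)$ by Lemma~\ref{lem:fin}.3, so $\Dp(\pp_2h)=0$ and $\pp_2h=0$. Conversely, if $f$ is exhaustive, taking $h=\tup{f,\Dp(f)^\bot}$ gives $\Dp(f)^\bot=0$.

Zero arrows are unique when they exist, so the category alone determines $\C_\tot$. Then $I$ is a final object of $\C_\tot$, and $1_X$ is the unique arrow $X\to I$ in $\C_\tot$. The sums are determined by the formula in Proposition~\ref{prop:T}.
\end{proof}

\begin{definition}
Let $\Eff_\lambda$ be the 2-category of $\lambda$-effectuses, functors preserving the final object and $\lambda$-small coproducts, and natural transformations.

Let $\PE_\lambda$ be the following sub-2-category of the 2-category of categories. Its objects are the categories that admit the structure of a $\lambda$-PAC with effects. Its arrows are the functors that preserve $\lambda$-small coproducts, exhaustive arrows, and the final object of the subcategory of exhaustive arrows. Its 2-cells are the natural transformations with exhaustive components.

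Define $\Eff^{\mathrm w}_\lambda$ and $\PE^{\mathrm w}_\lambda$ in the same way from the weak notions.
\end{definition}

\begin{theorem}\label{thm:main}
For every infinite regular cardinal $\lambda$, the lift monad construction $(-)_{+1}$ and the passage $(-)_\tot$ to exhaustive arrows form 2-equivalences
\[
\Eff_\lambda\simeq\PE_\lambda\qquad\text{and}\qquad\Eff^{\mathrm w}_\lambda\simeq\PE^{\mathrm w}_\lambda .
\]
Moreover, for any effectuses $\A$ and $\B$, every equivalence of categories $\A_{+1}\to\B_{+1}$ equals $F_{+1}$ for a unique arrow $F\colon\A\to\B$ of $\Eff$, and $F$ is an equivalence.
\end{theorem}
\begin{proof}
We first compare the arrows and 2-cells with those of $\FPE$. Let $G\colon\C\to\D$ preserve finite coproducts. The equation $1_{GI}\circ G1_X=1_{GX}$ says that $G1_X$ is total, so it holds if $G$ preserves total arrows. Conversely it gives $\Dp(Gf)=1_{GI}\circ G\Dp(f)$, so that $G$ preserves total arrows. Invertibility of $1_{GI}$ says that $GI$ is final in $\D_\tot$. For $\alpha\colon G\Rightarrow H$, the equation $1_{HI}\circ\alpha_I=1_{GI}$ says that $\alpha_I$ is total. In that case $H1_X\circ\alpha_X=\alpha_I\circ G1_X$ is total, and hence so is $\alpha_X$.

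By Proposition~\ref{prop:exh}, the arrows of $\PE_\lambda$ are therefore the arrows of $\FPE$ that preserve $\lambda$-small coproducts, and the 2-cells are the same. This holds for any choice of the objects $I$.

It remains to restrict Theorem~\ref{thm:cho}. By Lemma~\ref{lem:copr}, $\B$ has $\lambda$-small coproducts if and only if $\B_{+1}$ does, and $F$ preserves them if and only if $F_{+1}$ does. The objects correspond by Theorem~\ref{thm:obj}, in the weak case as well. The isomorphisms of Theorem~\ref{thm:cho} preserve all coproducts, so they lie in the restricted 2-categories.

Finally, let $G\colon\A_{+1}\to\B_{+1}$ be an equivalence of categories. It preserves coproducts and zero arrows. Being full, faithful and essentially surjective, it preserves and reflects exhaustiveness. Isomorphisms are total, so $G$ restricts to an equivalence $F\colon\A\to\B$, which preserves the final object. Thus $G$ is an arrow of $\FPE$. By Theorem~\ref{thm:cho}, $G=F_{+1}$, and $F$ is unique.
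\end{proof}

\section{Pullbacks and joint monicity do not suffice}\label{sec:nogo}

Definition~\ref{def:lameff} departs from the finite one in two ways. It uses a limit that is not a pullback, and it uses an infinite diagram with variable objects. We prove that both are necessary. In this section $\lambda$ is uncountable.

\begin{definition}
A \emph{coproduct sketch} is a small category $\mathbf S$ with a marked object and a set of marked $\lambda$-small discrete cocones. A \emph{model} in $\B$ is a functor $\mathbf S\to\B$ that sends the marked object to a final object and the marked cocones to coproducts.

A \emph{limit axiom} is a coproduct sketch together with a cone in $\mathbf S$. A \emph{monicity axiom} is a coproduct sketch together with a family of arrows with a common domain. The category $\B$ \emph{satisfies} the axiom if every model sends the cone to a limit, respectively the family to a jointly monic family.

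A limit axiom is \emph{finite} if its cone has finitely many legs, and a \emph{wide pullback axiom} if its cone has that shape, of any size. It is \emph{scalar} if its apex is the vertex of a marked cocone all of whose legs start at the marked object.
\end{definition}

The category $\mathbf S$ may contain arbitrary variable objects, arrows between coproducts of them, and equations. The effectus axioms are finite limit axioms and a monicity axiom. The instances of (E$_\lambda$), (M$_\lambda$) and (L$_\lambda$) are wide pullback, monicity and scalar axioms respectively.

\begin{theorem}\label{thm:nogo}
Let $\mathcal T$ be a collection of limit and monicity axioms satisfied by all $\lambda$-effectuses. Suppose that either
\begin{enumerate}
\item every limit axiom in $\mathcal T$ is finite or a wide pullback axiom; or
\item every limit axiom in $\mathcal T$ is finite or scalar.
\end{enumerate}
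Then $\mathcal T$ is satisfied by an effectus with $\lambda$-small coproducts that is not a $\lambda$-effectus.
\end{theorem}

We construct one $\lambda$-effectus $\G$ with two subcategories $\G_1$ and $\G_2$, one for each case. Its objects are coproducts of three generators $1$, $U$ and $V$. Informally, $V$ is a source of randomness. The object $U$ stores a bit that $V$ can set but no test can read. Correlations between random choices will prevent $\G$ from having unwanted limits.

An object of $\G$ is a triple $A=(A_0,A_1,A_2)$ of $\lambda$-small sets. Put $|A|=A_0\sqcup(A_1\times\{0,1\})$ and
\[
H_0A=A_0,\qquad H_1A=A_0\sqcup A_1,\qquad H_2A=A_2\sqcup\Dst_\infty|A| .
\]
An arrow $f\colon A\to B$ is a triple of functions $f_i\colon A_i\to H_iB$. It induces $|f|\colon|A|\to|B|$, which is $f_0$ on $A_0$ and satisfies
\[
|f|(a,\varepsilon)=\begin{cases}(f_1a,\varepsilon)&\text{if }f_1a\in B_1,\\ f_1a&\text{if }f_1a\in B_0.\end{cases}
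\]
Put $H_0f=f_0$, $H_1f=[f_0,f_1]$ and $H_2f=[f_2,\Dst_\infty|f|]$. Identities are the inclusions $A_i\subseteq H_iA$, and composition is $(gf)_i=H_ig\circ f_i$. One has $|gf|=|g|\circ|f|$ and $H_i(gf)=H_ig\circ H_if$, so $\G$ is a category and the $H_i$ are functors to $\Set$.

Coproducts are componentwise disjoint unions, and $1=(\{*\},\emptyset,\emptyset)$ is final. The functors $H_0,H_1,H_2$ are represented by $1$, $U=(\emptyset,\{*\},\emptyset)$ and $V=(\emptyset,\emptyset,\{*\})$. Every object is a coproduct of copies of these three. Hence a cone is a limit, or a family is jointly monic, if and only if this is so after applying each $H_i$.

\begin{lemma}\label{lem:G}
The category $\G$ is a $\lambda$-effectus.
\end{lemma}
\begin{proof}
The axioms are checked under each $H_i$; see Appendix~\ref{app:G}.
\end{proof}

Call $x\in H_2A$ \emph{$1$-admissible} if it lies in $A_2$ or has finite support. Call it \emph{$2$-admissible} if it lies in $A_2$ or its support meets $A_1\times\{0,1\}$ in a finite set. For $k=1,2$, let $\G_k$ consist of all objects and those arrows $f$ for which $f_2$ has $k$-admissible values. Pushing forward along $|f|$ preserves both support conditions, since $|f|$ maps $A_0$ into $B_0$. So $\G_k$ is a subcategory. It contains the coprojections and the arrows to $1$, and is closed under cotupling. Thus it has a final object and $\lambda$-small coproducts, and the inclusion into $\G$ preserves them.

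\begin{lemma}\label{lem:reflect}
Let $(\ell_d\colon P\to A^d)_d$ be a cone in $\G_k$ that is a limit in $\G$. It is a limit in $\G_k$ in each of these cases: it has finitely many legs; $k=1$ and it is a wide pullback; $k=2$ and $P$ is a copower of $1$.
\end{lemma}
\begin{proof}
We must show that mediating arrows of cones in $\G_k$ lie in $\G_k$. It suffices to prove that $m\in H_2P$ is $k$-admissible whenever every $H_2\ell_d(m)$ is. We may assume that $m$ is a distribution on $|P|$.

\textbf{The case $k=1$.} Forgetting the bit is a natural map $|A|\to H_1A$ with fibres of size at most two. It has a natural section $\iota$, which sets the bit to $0$. Let $\Sigma\subseteq H_1P$ be the image of the support of $m$. Each set $H_1\ell_d(\Sigma)$ is finite, and we must show that $\Sigma$ is finite. Note that $H_1P$ is the limit of the sets $H_1A^d$. If there are finitely many legs, $\Sigma$ embeds in a finite product of finite sets, and we are done.

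Suppose the cone is a wide pullback over $W$ and $\Sigma$ is infinite. The image of $\Sigma$ in $H_1W$ is finite, so infinitely many points of $\Sigma$ lie over a single $w\in H_1W$. The fibre of $H_1P$ over $w$ is the product of the fibres of the sets $H_1A^d$. Since $\Sigma$ has finite image in each factor, at least two factors have more than one element. Choose two values in each of these two factors, and fix a value in every other factor. This gives four distinct points $p_{ab}\in H_1P$, where $a,b\in\{0,1\}$ record the two choices. The distributions
\[
\tfrac12\,\iota p_{00}+\tfrac12\,\iota p_{11}\qquad\text{and}\qquad\tfrac12\,\iota p_{01}+\tfrac12\,\iota p_{10}
\]
are distinct, but have the same image under every leg. This is impossible for a limit cone.

\textbf{The case $k=2$.} If $P$ is a copower of $1$, then $P_1=\emptyset$ and there is nothing to prove. Suppose there are finitely many legs, and let $\Sigma$ be the set of $s\in P_1$ such that $(s,0)$ or $(s,1)$ is in the support of $m$. Each $H_1\ell_d$ maps $\Sigma$ into the union of $A^d_0$ and a finite subset of $A^d_1$. If $\Sigma$ is infinite, the pigeonhole principle gives $s\ne s'$ in $\Sigma$ such that each $H_1\ell_d$ sends both into $A^d_0$, or both to the same element of $A^d_1$. Then
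\[
\tfrac12(s,0)+\tfrac12(s',1)\qquad\text{and}\qquad\tfrac12(s,1)+\tfrac12(s',0)
\]
are distinct and have the same image under every leg, again a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nogo}]
Let $k\in\{1,2\}$ be the number of the case. A model of a sketch in $\G_k$ is also a model in $\G$, and $\G$ satisfies $\mathcal T$ by Lemma~\ref{lem:G}. A family in $\G_k$ that is jointly monic in $\G$ is so in $\G_k$. The limit axioms pass to $\G_k$ by Lemma~\ref{lem:reflect}. Hence $\G_k$ satisfies $\mathcal T$. The same argument, applied to Definition~\ref{def:effectus}, shows that $\G_k$ is an effectus.

Take $Y=1$ if $k=1$, and $Y=U$ if $k=2$, and fix $y\in|Y|$. Let $m\colon V\to\N\cdot Y+1$ be the arrow of $\G$ that gives mass $2^{-n-1}$ to the point $y$ in the $n$th copy of $Y$. For finite $F$ the arrows $\pi_Fm$ have finite support, so they form a cone in $\G_k$. Its only mediating arrow in $\G$ is $m$, which is not in $\G_k$. By Theorem~\ref{thm:obj}, $\G_k$ is not a $\lambda$-effectus.
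\end{proof}

In particular, $\G_1$ satisfies (E$_\lambda$) and (M$_\lambda$) but not (L$_\lambda$), while $\G_2$ satisfies (L$_\lambda$) but not (E$_\lambda$).

\section{Iteration in $\aleph_1$-effectuses}\label{sec:iter}

A total arrow $Z\to Y+Z$ is the body of a loop, which either exits with a result in $Y$ or continues. Its behaviour should be an arrow $Z\to\N\cdot Y+1$, recording the exit time and the result, or divergence. Let
\[
\zeta\colon\N\cdot Y+1\xrightarrow{\ \cong\ }Y+(\N\cdot Y+1)
\]
split off the copy of $Y$ with index $0$. Finality of such coalgebras is known in hyper-extensive categories~\cite{AM17}, and in certain Kleisli categories with partially additive structure~\cite{Jacobs10}. We ask when it characterises countable additivity.

Following~\cite{CJWW15}, an effectus \emph{has quotients} if each predicate $r$ on an object $Z$ has an arrow $\xi\colon Z\to Z_r$ in $\C=\B_{+1}$ with $\Dp(\xi)\le r$, through which every $f$ with $\Dp(f)\le r$ factors uniquely. Then $\xi$ is epic. Also $\Dp(\xi)=r$, since $r$ itself factors through $\xi$. If $f=f'\xi$ and $\Dp(f)=r$, then $\Dp(f')\xi=1_{Z_r}\xi$, so $f'$ is total.

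\begin{theorem}\label{thm:iter}
Let $\B$ be an effectus with countable coproducts. If $\B$ is an $\aleph_1$-effectus, then $\zeta$ is a final coalgebra of $Y+(-)\colon\B\to\B$ for every $Y$. The converse holds if $\B$ has quotients, and fails in general.
\end{theorem}
\begin{proof}
Define $s\colon\N\cdot Y\to\N\cdot Y$ in $\C$ by $s\kappa_0=0$ and $s\kappa_{n+1}=\kappa_n$, so that $\pp_ns=\pp_{n+1}$. A coalgebra is a total arrow $\tup{e,d}\colon Z\to Y+Z$. An arrow $Z\to\N\cdot Y+1$ in $\B$ is an arrow $u\colon Z\to\N\cdot Y$ in $\C$. Comparing components in $Y+\N\cdot Y$, it is a homomorphism to $\zeta$ if and only if
\begin{equation}\label{eq:hom}
\pp_0u=e\qquad\text{and}\qquad su=ud .
\end{equation}

\textbf{Finality.} In an $\aleph_1$-effectus, (T1) makes \eqref{eq:hom} equivalent to $\pp_nu=ed^n$ for all $n$. Precomposing $\Dp(e)\ovee\Dp(d)=1_Z$ with $d^n$ gives $\Dp(ed^n)\ovee\Dp(d^{n+1})=\Dp(d^n)$. Hence $(\Dp(ed^n))_n$ is finitely orthogonal, and $(ed^n)_n$ has exactly one tuple.

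\textbf{The converse, with quotients.} Let $(f_n\colon Z\to Y)_{n\in\N}$ have finitely orthogonal domain predicates. By Lemma~\ref{lem:lim} and Theorem~\ref{thm:obj}, it suffices to show that it has exactly one tuple. Put $r_n=(\sum_{i<n}\Dp(f_i))^\bot$, and let $\xi_n\colon Z\to Z_n$ be the quotient for $r_n$. The arrow $\tup{f_n,\xi_{n+1}}$ has domain predicate $\Dp(f_n)\ovee r_{n+1}=r_n$. So it equals $\tup{e_n,d_n}\xi_n$ for a total $\tup{e_n,d_n}\colon Z_n\to Y+Z_{n+1}$. These arrows form a coalgebra on $\coprod_nZ_n$, with $e=[e_n]_n$ and $d=[\kappa_{n+1}d_n]_n$.

By \eqref{eq:hom}, its homomorphisms to $\zeta$ are the sequences $u_n\colon Z_n\to\N\cdot Y$ with $\pp_0u_n=e_n$ and $su_n=u_{n+1}d_n$. Through $v_n=u_n\xi_n$, these correspond bijectively to the sequences $v_n\colon Z\to\N\cdot Y$ with
\[
\Dp(v_n)\le r_n,\qquad\pp_0v_n=f_n,\qquad sv_n=v_{n+1}.
\]
In such a sequence $v_n=s^nv_0$, and $v_0$ is a tuple of $(f_n)_n$. Conversely, if $v$ is a tuple, then $\sum_{i<n}\Dp(f_i)\ovee\Dp(s^nv)=\Dp(v)$ by Lemma~\ref{lem:fin}.3, so $(s^nv)_n$ is such a sequence. Tuples thus correspond bijectively to homomorphisms, of which there is exactly one.

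\textbf{Failure without quotients.} Take $\G_1$ for $\lambda=\aleph_1$, which is not an $\aleph_1$-effectus. A coalgebra $c\colon C\to Y+C$ in $\G_1$ has a unique homomorphism $u=\zeta^{-1}(\id+u)c$ in $\G$. We show that $u_2(z)$ is $1$-admissible for each $z\in C_2$, so that $u$ lies in $\G_1$.

If $c_2(z)$ is in $Y_2$, then $u_2(z)$ is in $(\N\cdot Y+1)_2$. If $c_2(z)$ is a finitely supported distribution, then $u_2(z)$ is a pushforward of it. If $c_2(z)=z'\in C_2$, then $u_2(z)$ is $u_2(z')$ with the copies of $Y$ shifted up by one. By induction, $u_2(z)$ is admissible if the sequence $z,z',\dots$ ever leaves $C_2$. If it never does, $u_2(z)$ avoids every copy of $Y$, and is the point mass on the last summand.
\end{proof}

\section{Conclusions}

The equivalence between total and partial computation holds for sums of every arity, and the category of partial arrows carries all of its own structure. Wide pullbacks and joint monicity give the partial sums without the limit axiom. The limit axiom itself corresponds to a cofiltered limit of copowers of $1$, and Theorem~\ref{thm:nogo} shows that finite limits, wide pullbacks and joint monicity cannot replace it. That theorem concerns axioms of the same logical form as those of an effectus. We have not considered axioms that also have limits among their hypotheses.

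\appendix

\section{Proof of Lemma~\ref{lem:G}}\label{app:G}

The functors $H_0$ and $H_1$ preserve the final object and coproducts, and $\Set$ is a $\lambda$-effectus. So they send the diagrams in the axioms to limits and jointly monic families. It remains to treat $H_2$.

Let $SA$ be the disjoint union of $A_2$ and the set of subdistributions on $|A|$. Define the \emph{weight} $w\colon SA\to[0,1]$ to be $1$ on $A_2$ and the total mass otherwise. Arrows act on $SA$ as they do on $H_2A$, and they preserve weights. Only the zero subdistribution has weight $0$. We have $S1=[0,1]$, and the arrow $A\to1$ acts as $w$. There is a bijection, natural in the $A^j$,
\begin{equation}\label{eq:weights}
\textstyle H_2\bigl(\coprod_jA^j\bigr)\cong\bigl\{(x_j)_j\in\prod_jSA^j\ \big|\ \sum_jw(x_j)=1\bigr\}.
\end{equation}
A distribution corresponds to the family of its restrictions. An element of $A^j_2$ corresponds to the family that has it in place $j$ and is zero elsewhere.

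\textbf{(E)} Suppose $(a,y)$ and $(b,x)$ have the same image, so $b=ga$ and $y=fx$. Then $w(a)+w(x)=w(a)+w(y)=1$, and $(a,x)$ is the unique common preimage.

\textbf{(K$^=$)} If $(a,fx)=(a',0)$, then $w(x)=0$. So $x=0$, and $(a,x)$ comes from the unique element $a=a'$ of $H_2A$.

\textbf{(E$_\lambda$)} A point of the wide pullback is a family of weights $(p_j)_j$ with sum $1$, together with elements $x_j\in SA^j$ of weight $p_j$. These are exactly the families in \eqref{eq:weights}.

\textbf{(L$_\lambda$) and joint monicity.} The set $H_2(J\cdot1+1)$ consists of the families in $[0,1]^J$ with sum at most $1$, and $\pi_F$ acts by restriction. Such a family is determined by its entries, and its sum is at most $1$ if and only if all its finite sums are. \qed

\section{Convex sets over an arbitrary effect monoid}\label{app:conv}

An \emph{effect monoid} is an effect algebra $M$ with an associative multiplication that has unit $1$ and is additive in each argument. Let $\widehat\Dst_MX$ be the set of finitely supported functions $X\to M$ with orthogonal values, written $\sum_i|x_i\rangle r_i$. The \emph{weight} $w$ of such a function is the sum of its values. Those of weight $1$ form a monad $\Dst_M$ on $\Set$, and $\Conv_M$ is its category of algebras $(X,\alpha)$. This category is known to be an effectus when $M$ has division~\cite[Appendix~C]{Cho15}, and more generally when $M$ is an effect divisoid~\cite{Wes18}. The weights of Appendix~\ref{app:G} allow us to avoid dividing at all.

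\begin{proposition}
For every effect monoid $M$ and every $\lambda$, the category $\Conv_M$ is a weak $\lambda$-effectus. In particular it is an effectus.
\end{proposition}
\begin{proof}
For an algebra $(X,\alpha)$, let $\sim$ be the equivalence relation on $\widehat\Dst_MX$ generated by the steps
\[
\theta\ovee|\alpha(\varphi)\rangle s\ \sim\ \theta\ovee\varphi s
\qquad(\varphi\in\Dst_MX,\ \ \theta\in\widehat\Dst_MX,\ \ s\perp w(\theta)).
\]
A step preserves weight. It remains a step after multiplying on the right by a scalar, after adding a further summand, and after applying an algebra map. So $SX=\widehat\Dst_MX/{\sim}$ is functorial and has a weight preserved by all maps. Only $0$ has weight $0$, and $S1=M$.

For a family of algebras $X_j$, let $P$ be the set of finitely supported families $(x_j)_j\in\prod_jSX_j$ with $\sum_jw(x_j)=1$. It is the quotient of the free algebra $\Dst_M(\bigsqcup_jX_j)$ by the equivalence relation generated by steps within a single $X_j$. This relation is a congruence by the above, so $P$ is an algebra. The evident maps $X_j\to P$ are algebra maps, by the steps with $\theta=0$ and $s=1$, and their images generate $P$.

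Algebra maps $f_j\colon X_j\to Z$ induce an algebra map $\Dst_M(\bigsqcup_jX_j)\to Z$. It is invariant under a step, because $f_j\alpha(\varphi)=\alpha_Z(\Dst_Mf_j(\varphi))$, and the algebra laws of $Z$ give
\[
\alpha_Z\bigl(\theta'\ovee|\alpha_Z(\psi)\rangle s\bigr)=\alpha_Z(\theta'\ovee\psi s)
\qquad\text{for }\psi\in\Dst_MZ,\ \ w(\theta')=s^\bot .
\]
So it factors through $P$, and $P=\coprod_jX_j$. For a one-element family, this identifies $X$ with the elements of weight $1$ in $SX$.

Coproducts thus have the form \eqref{eq:weights}, with finite supports and weights in $M$. Limits in $\Conv_M$ are computed in $\Set$, so the arguments for (E), (K$^=$) and (E$_\lambda$) in Appendix~\ref{app:G} apply unchanged. Finally, $J\cdot1+1=\Dst_M(J+1)$. The last entry of an element of this set is the orthocomplement of the sum of the other entries. This gives (M$_\lambda$), and with it the joint monicity in Definition~\ref{def:effectus}.
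\end{proof}

\end{document}
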